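\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tP}{\widetilde P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Uniqueness and stability in the planar Calder\'on problem\\
for arbitrary constant coefficient operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a potential $q$ from the Cauchy data of $P(D)+q$ on a
bounded open subset of the plane, where $P(D)$ is a constant coefficient operator
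of any order and any type. We prove that uniqueness holds for smooth potentials if
and only if $P$ is not a polynomial in a single complex linear form. In that case
it also holds for rough complex potentials of any size, and there is a logarithmic
stability estimate. When $P$ has order $m$ and simple characteristics, we show that
the Cauchy data determine every smooth perturbation of order at most $m-2$.\\
\textbf{Keywords:} Calder\'on problem, Cauchy data, Constant coefficient operators,
Complex geometric optics, Fourier--Laplace transform, Stability estimate.
\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}
Let $\Omega\subset\R^2$ be a nonempty bounded open set and let $P$ be a complex
polynomial in two variables, of degree $m\ge1$. With $D=-i\p$, we consider the equation
\begin{equation}\label{eq}
(P(D)+q(x))u=0\quad\text{in }\Omega .
\end{equation}
The potential $q$ is complex valued and belongs to $L^p(\Omega)$, where
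$p\in(3/2,2]$ is fixed. It is always extended by zero to $\R^2$. We write $p'$ for
the conjugate exponent, $\mathcal S_q$ for the space of solutions
$u\in L^{p'}(\Omega)$ of \eqref{eq}, and $\check P(\zeta)=P(-\zeta)$. The Cauchy data
of $u\in\mathcal S_q$ are the boundary terms in Green's formula, that is, the
distribution $\gamma u$ supported in $\p\Omega$ and given by
\[
\langle\gamma u,\varphi\rangle=\int_\Omega\big(u\,\check P(D)\varphi-\varphi\,P(D)u\big)\,dx,
\qquad\varphi\in C_c^\infty(\R^2).
\]
The inverse problem asks whether the set $\mathcal C_q=\{\gamma u:\ u\in\mathcal S_q\}$
determines $q$.

For the Laplacian on a smooth domain, $\gamma u$ amounts to the pair $(u,\p_\nu u)$
on $\p\Omega$, and we have the Schr\"odinger form of the problem of Calder\'on
\cite{Cal}. For a fourth order elliptic operator, one is looking for the density of
an anisotropic plate vibrating at a fixed frequency. If one variable is time and
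$\Omega$ is a rectangle, one is looking for a time dependent coefficient of a rod, a
string or a beam from the initial, final and lateral values of the solutions.

For the Laplacian in dimension $n\ge3$, uniqueness is due to Sylvester and Uhlmann
\cite{SU} and logarithmic stability to Alessandrini \cite{Al}. Isakov \cite{Is}
carried their method over to general constant coefficient operators, and applied it
to elliptic, parabolic and hyperbolic equations. The method requires that a fixed
frequency be the sum of two arbitrarily large zeros of $P$ and $\check P$. In two
variables a generic frequency has only finitely many such decompositions. The
problem is then formally determined, and this argument does not apply. The
linearization at $q=0$ was treated by Ramm \cite{Ra1}, who characterized the
constant coefficient operators whose products of solutions are complete.

For the Laplacian in the plane, Sun and Uhlmann \cite{SunU} proved generic
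uniqueness. Bukhgeim \cite{Bu} settled this case by using quadratic holomorphic
phases and stationary phase. Stability estimates were given in \cite{NS,BIY}, and
singular potentials were treated in \cite{BIY,BTW,Fe}. Bansal, Krishnan and Pattar
\cite{BKP} extended Bukhgeim's method to powers of the Laplacian. This method is
tied to the factorization $\Delta=4\p\bar\p$. For the string equation there is a
separate theory of nonstationary inverse scattering, see Nizhnik \cite{Ni}. For the
heat equation with a time dependent potential, the results of \cite{Is} and the
recent ones of Alberola, Aroua and Caro \cite{AAC} need at least two space variables.

Oksanen, Salo, Stefanov and Uhlmann \cite{OSSU} proposed to look for structural
conditions under which inverse problems can be solved for whole classes of
operators. For operators of real principal type and order $m$, they obtained
boundary determination results, and recovered the integrals along null
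bicharacteristics of the principal symbol of a perturbation of order at most $m-2$.
For constant coefficients in the plane these curves have at most $m$ directions, so
the integrals do not determine the perturbation.

In this paper we settle the planar uniqueness problem for every polynomial $P$. To
our knowledge it was open outside special families such as those above. We use
linear phases only, and we do not let them tend to infinity. Instead we use all
\emph{complex} frequencies. Away from an algebraic curve in $\C^2$, the data bound a
weighted Fourier--Laplace transform of $q_1-q_2$ by a quarter of its own supremum.
The maximum principle extends this bound across the curve at the cost of a factor
two, so the supremum is zero. The idea of comparing a remainder with the supremum of
the transform over planes of constant imaginary part appears in Ramm's work on
backscattering \cite{Ra2}. A Phragm\'en--Lindel\"of principle in the complex frequency
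was recently used in \cite{loc} for the local Calder\'on problem in dimension
$n\ge3$. We need no result from either paper.

We first record the form that Alessandrini's identity takes in our setting.
Throughout, $B$ is an open disc centred at $0$ which contains $\overline\Omega$.

\begin{lemma}\label{green}
Let $u_j\in\mathcal S_{q_j}$, $j=1,2$, and let $v\in C(B)$ solve
$(\check P(D)+q_2)v=0$ in $B$. There are $\varphi_n\in C_c^\infty(\R^2)$ such that
$\varphi_n\to v$ uniformly on $\Omega$, $\check P(D)\varphi_n\to-q_2v$ in
$L^p(\Omega)$, and
\[
\int_\Omega(q_1-q_2)u_1v\,dx=\lim_{n\to\infty}\langle\gamma u_1-\gamma u_2,\varphi_n\rangle .
\]
\end{lemma}
\begin{proof}
Multiply $v$ by a function of $C_c^\infty(B)$ equal to $1$ near $\overline\Omega$,
and mollify. Then
$\langle\gamma u_j,\varphi_n\rangle=\int_\Omega u_j(\check P(D)+q_j)\varphi_n$ tends
to $\int_\Omega(q_j-q_2)u_jv$.
\end{proof}

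\subsection{Main results}
We need some notation. We call $P$ \emph{degenerate} if $P=h\circ\ell$, where $h$ is
a polynomial in one variable and $\ell$ is a complex linear form on $\C^2$. We say
that $P$ is of \emph{Schr\"odinger type} if a real linear change of variables and
multiplication by a nonzero constant bring it to the form
$\zeta_1^2+\zeta_2+c_1\zeta_1+c_0$, with $c_0,c_1\in\C$. Both properties pass from $P$
to $\check P$.

If $P$ is not of Schr\"odinger type, every $q\in L^p(\Omega)$ is called
\emph{admissible}. If it is, we require in addition that $q\in H^s(\R^2)$ for some
$s>0$. On a Lipschitz domain this holds for H\"older continuous potentials and for
bounded potentials of bounded variation.

\begin{remark}
After a real linear change of variables, a degenerate operator is a polynomial in
$\p_{x_1}$ or a polynomial in $\p_{\bar z}$, where $z=x_1+ix_2$. In particular, every
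elliptic operator with real principal symbol is nondegenerate. No condition is
placed on the multiplicity of the characteristics.
\end{remark}

For $M>0$ and $0<s\le1$ we set
\[
\mathcal Q(M,s)=\{q\in L^\infty(\Omega):\ \|q\|_{L^\infty}+\|q\|_{H^s(\R^2)}\le M\}.
\]
For bounded potentials we take $p=2$ and measure the difference of the data by
\[
\delta(q_1,q_2)=\sup_{u_1\in\mathcal S_{q_1},\ \|u_1\|_{L^2(\Omega)}\le1}\ \
\inf_{u_2\in\mathcal S_{q_2}}\|\gamma u_1-\gamma u_2\|_* .
\]
Here $\|T\|_*$ is the supremum of $|\langle T,\varphi\rangle|$ over all
$\varphi\in C_c^\infty(\R^2)$ with
$\|\varphi\|_{L^2(\Omega)}+\|\check P(D)\varphi\|_{L^2(\Omega)}\le1$.

\begin{theorem}\label{T1}
Assume that $P$ is nondegenerate. If $q_1,q_2$ are admissible and
$\mathcal C_{q_1}=\mathcal C_{q_2}$, then $q_1=q_2$.

Moreover, there are $\mu>0$, depending only on $P$ and $s$, and $C>0$, depending
only on $P,\Omega,M,s$, such that
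\begin{equation}\label{stab}
\|q_1-q_2\|_{L^2(\Omega)}\le C\,|\log\delta(q_1,q_2)|^{-\mu}
\end{equation}
for all $q_1,q_2\in\mathcal Q(M,s)$ with $0<\delta(q_1,q_2)<1$.
\end{theorem}

For the Laplacian this gives another proof of known results, and smaller exponents
$p$ are allowed in \cite{BTW}. We do not know whether the condition $q\in H^s$ is
needed for operators of Schr\"odinger type. For evolution equations in one space
variable we obtain the following.

\begin{corollary}[Uniqueness]
Let $j\ge1$ and let $h$ be a polynomial of degree at least two. The Cauchy data of
$\p_t^j+h(D_x)+q(t,x)$ on the boundary of $(0,T)\times(0,1)$ determine $q$ among all
admissible potentials. This includes the heat, Schr\"odinger, Airy and beam equations.
\end{corollary}

Our second result shows that the assumption on $P$ is necessary.

\begin{theorem}\label{T2}
If $P$ is degenerate, there are distinct $q_1,q_2\in C_c^\infty(\Omega)$ with
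$\mathcal C_{q_1}=\mathcal C_{q_2}$.
\end{theorem}

\begin{corollary}[Classification]
The map $q\mapsto\mathcal C_q$ is injective on $C_c^\infty(\Omega)$ if and only if $P$
is not a polynomial in one complex linear form.
\end{corollary}

When the characteristics are simple, more coefficients can be recovered. Suppose
that $\p\Omega$ is smooth. For a differential operator $A$ of order less than $m$ with
coefficients in $C^\infty(\overline\Omega)$, we use the classical Cauchy data
\[
\mathcal C(A)=\big\{(u,\p_\nu u,\dots,\p_\nu^{m-1}u)|_{\p\Omega}:\
u\in H^m(\Omega),\ (P(D)+A)u=0\big\}.
\]

\begin{theorem}\label{T3}
Let $m\ge2$, and assume that the principal part of $P$ is a product
$P_m=\ell_1\cdots\ell_m$ of pairwise independent complex linear forms. Let
$A_j=\sum_{|\alpha|\le m-2}a_{j,\alpha}(x)D^\alpha$, $j=1,2$, with
$a_{j,\alpha}\in C^\infty(\overline\Omega)$. If $\mathcal C(A_1)=\mathcal C(A_2)$, then
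$A_1=A_2$.
\end{theorem}

This covers all strictly hyperbolic operators, and generic operators of every type.
The order $m-2$ cannot be raised. Indeed, for $\phi\in C_c^\infty(\Omega)$ the operator
$e^{-\phi}P(D)e^{\phi}$ has the same principal part and the same Cauchy data as $P(D)$.

Section \ref{S2} constructs the geometric optics solutions. Theorems \ref{T1},
\ref{T2} and \ref{T3} are then proved in Sections \ref{S3}, \ref{S4} and \ref{S5}
respectively.

\section{Geometric optics solutions}\label{S2}
The product $x\cdot\zeta$ is bilinear, $\jb\zeta=1+|\zeta|$, and
$\hat g(\zeta)=\int g(x)e^{-ix\cdot\zeta}dx$. For a polynomial $Q$ we write
\[
V(Q)=\{\zeta\in\C^2:\ Q(\zeta)=0\},\qquad
\widetilde Q(\zeta)=\Big(\sum_{|\alpha|\ge0}|\p^\alpha Q(\zeta)|^2\Big)^{1/2},\quad\zeta\in\C^2 .
\]
The first two lemmas are classical, see H\"ormander \cite[Section 3.1]{Ho}, and their
use in inverse problems goes back to \cite{Is}. We give the short proofs because we
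rely on the uniformity of the constants.

\begin{lemma}\label{circle}
For each $d$ there are $c\in(0,1)$ and a finite subset $\Theta$ of the unit ball of
$\C^2$ with the following property. For every polynomial $Q\ne0$ of degree at most $d$
and every $\zeta\in\C^2$, some $\theta\in\Theta$ satisfies
\[
|Q(\zeta+z\theta+w)|\ge c\,\widetilde Q(\zeta)\qquad
\text{for } z\in\C,\ |z|=1,\quad w\in\C^2,\ |w|\le c .
\]
\end{lemma}
\begin{proof}
We may assume that $\zeta=0$ and $\widetilde Q(0)=1$. Take $\theta$ in the unit ball
with $Q(\theta)\neq0$. After shrinking $\theta$, the polynomial $z\mapsto Q(z\theta)$
has no zero on $|z|=1$. The inequality then holds, with this $\theta$ and some $c>0$,
for all polynomials close to $Q$. We conclude by the compactness of
$\{Q:\deg Q\le d,\ \widetilde Q(0)=1\}$.
\end{proof}

\begin{lemma}\label{inverse}
For each $w\in\C^2$ there is a linear operator $G_w$, which sends functions
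$g\in L^1(\R^2)$ supported in $\overline B$ to compactly supported distributions, such
that
\[
P(D+w)G_wg=g\ \text{ in }B,\qquad
|\widehat{G_wg}(\eta)|\le C_0\frac{|\hat g(\eta)|}{\tP(w+\eta)},\quad\eta\in\R^2 .
\]
The constant $C_0$ depends only on $m$ and $B$.
\end{lemma}
\begin{proof}
Let $Q=P(w+\cdot)$. For $\xi\in\R^2$, let $\theta(\xi)$ be the first element of
$\Theta$ which satisfies Lemma \ref{circle} at $\xi$. Define a distribution $E$ by
\[
\langle E,\varphi\rangle=\frac1{(2\pi)^{3}}\int_{\R^2}\int_0^{2\pi}
\frac{\hat\varphi(-\xi-e^{it}\theta(\xi))}{Q(\xi+e^{it}\theta(\xi))}\,dt\,d\xi .
\]
The mean value property gives $\langle E,Q(-D)\varphi\rangle=\varphi(0)$, so $E$ is a
fundamental solution of $Q(D)$. Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $3B$. By
Taylor's formula, $\widetilde Q(\eta)\le C\jb{\eta-\xi}^m\widetilde Q(\xi)$. Taking
$\varphi=\chi e^{-ix\cdot\eta}$, we get
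\[
|\widehat{\chi E}(\eta)|\le C\int\jb{\eta-\xi}^{-m-3}\,\widetilde Q(\xi)^{-1}d\xi
\le C_0\,\widetilde Q(\eta)^{-1}.
\]
So $G_wg=(\chi E)*g$ has the required properties.
\end{proof}

The next lemma is specific to two variables.

\begin{lemma}\label{level}
Let $P$ be nondegenerate. Then $\tP(\zeta)\to\infty$ as $|\zeta|\to\infty$ in $\C^2$.
Moreover,
\begin{equation}\label{Lt}
\sup_{\zeta\in\C^2}\int_{\R^2}\tP(\zeta+\eta)^{-t}\,d\eta<\infty
\end{equation}
for all $t>2$, and for all $t>3/2$ if $P$ is not of Schr\"odinger type.
\end{lemma}
\begin{proof}
Note that $m\ge2$. Let $\cD$ be the linear span of $P$ and its derivatives. It
contains the constants, it is stable under differentiation in complex directions,
and each of its elements is $O(\tP)$. In particular $\tP$ has a positive lower bound.

\emph{Step 1.} Let $\sigma,\tau$ be independent complex linear forms, used as
coordinates. Since $P$ is nondegenerate, $P=\sum_{j\le d}h_j(\sigma)\tau^j$ with
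$d\ge1$ and $h_d\ne0$. Applying $\p_\tau^{d-1}\p_\sigma^{\deg h_d}$, we find a
polynomial $g$ such that
\begin{equation}\label{tri}
\tau+g(\sigma)\in\cD .
\end{equation}
A derivative of order $m-1$ provides a nonzero linear form $\sigma\in\cD$. With this
choice, $\sigma$ and $\tau$ are bounded wherever $\tP$ is bounded. This proves the first
assertion.

\emph{Step 2.} For $\lambda\ge1$ let $S=\{\eta\in\R^2:\tP(\zeta+\eta)\le\lambda\}$. To
prove \eqref{Lt}, it suffices to show that $|S|\le C\lambda^2$ for Schr\"odinger type
and $|S|\le C\lambda^{3/2}$ otherwise, uniformly in $\zeta$. We claim that, for each
linear form $\sigma\ne0$ and each $C_1>0$,
\begin{equation}\label{area}
\big|\{\eta\in S:\ |\sigma(\zeta+\eta)|^2\le C_1\lambda\}\big|\le C\lambda^{3/2}.
\end{equation}
If $\sigma$ is injective on $\R^2$, the area is at most $C\lambda$. Otherwise $\sigma$ is
a multiple of a real form, and we may take $\sigma$ and $\tau$ real. Then $\sigma(\eta)$
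lies in an interval of length $C\lambda^{1/2}$. When $\sigma(\eta)$ is fixed, \eqref{tri}
confines $\tau(\eta)$ to an interval of length $C\lambda$. This gives \eqref{area}.

\emph{Step 3: the case $m\ge3$.} By \eqref{area}, it is enough to find $\sigma\ne0$
with $\sigma^2=O(\tP)$. Take $T\in\cD$ of degree exactly three, and let $T_3$ be its
cubic part.

Suppose first that $\p_vT_3\ne0$ for all $v\in\C^2\setminus\{0\}$. Then the second
derivatives of $T_3$ span the linear forms, so $\cD$ contains all affine functions.
The discriminant of $\p_vT_3$ is a quadratic form in $v$, hence it vanishes at some
$v\ne0$. For this $v$ we have $\p_vT_3=\sigma^2$ with $\sigma\neq0$, and $\sigma^2\in\cD$.

Otherwise $T_3=\sigma^3$ for some $\sigma$, and
\[
T=\sigma^3+b_1\sigma^2+b_2\sigma\tau+b_3\tau^2+\text{an affine function}.
\]
By differentiation, $\cD$ contains $\sigma$, $b_3\tau$ and $\omega=3\sigma^2+b_2\tau$.
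If $b_2=0$ or $b_3\ne0$, then $\sigma^2\in\cD$. In the remaining case we substitute
$\tau=(\omega-3\sigma^2)/b_2$ and obtain
$T=-2\sigma^3+\sigma\omega+O(1+|\sigma|^2+|\omega|)$. Hence
$|\sigma|^3\le C(1+|\sigma|)\tP$, and again $\sigma^2=O(\tP)$.

\emph{Step 4: the case $m=2$.} Suppose that the principal part is $\sigma_1\sigma_2$
with independent factors. Then $\cD$ contains the affine functions, and therefore
$\sigma_1\sigma_2$. So $\min_j|\sigma_j|^2\le C\tP$, and we apply \eqref{area} to
$\sigma_1$ and $\sigma_2$.

Otherwise $P=\sigma^2+\tau+c$ with $\sigma,\tau$ independent, and $\sigma\in\cD$. If
$\sigma$ is injective on $\R^2$, we use $z=\sigma(\zeta+\eta)\in\C$ as a coordinate for
$\eta$. Then $P(\zeta+\eta)=z^2+Lz+b$, where $L$ is a fixed $\R$-linear map and $b$
depends only on $\zeta$. On $S$ we have $|z|\le C\lambda$, hence $|z^2+b|\le C\lambda$.
So $z$ is within $C\lambda^{1/2}$ of a square root of $-b$, and $|S|\le C\lambda$.

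If $\sigma$ is not injective on $\R^2$, we may assume that
$P=\zeta_1^2+\beta\zeta_2+c_1\zeta_1+c_0$ with $\beta\ne0$. On $S$, the variable $\eta_1$
lies in an interval of length $C\lambda$, and so does $\eta_2$ when $\eta_1$ is fixed.
Thus $|S|\le C\lambda^2$. If $\beta$ is real, $P$ is of Schr\"odinger type. If not,
$\im(\bar\beta P(\zeta+\eta))$ is independent of $\eta_2$, and it is a quadratic
polynomial in $\eta_1$ with leading coefficient $-\im\beta\ne0$. So $\eta_1$ lies in a
set of measure at most $C\lambda^{1/2}$, and $|S|\le C\lambda^{3/2}$.
\end{proof}

We measure remainders in the Wiener algebra $W$ of $B$. It consists of the functions
\[
r(x)=\int_{\R^2}e^{ix\cdot\eta}\,d\nu(\eta),\qquad x\in B,
\]
where $\nu$ is a finite complex measure, and $\|r\|_W$ is the infimum of $|\nu|(\R^2)$
over all such representations. It is a Banach algebra of continuous functions,
$\|r\|_{L^\infty}\le\|r\|_W$, and $\|g|_B\|_W\le\|\hat g\|_{L^1}$.

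\begin{lemma}\label{cgo}
Let $P$ be nondegenerate, let $q$ be admissible and let $\varepsilon>0$. There is
$\rho\ge1$ such that, for every $\zeta\in V(P)$ with $|\zeta|\ge\rho$, the equation
$(P(D)+q)u=0$ in $B$ has a solution
\[
u=e^{ix\cdot\zeta}(1+r),\qquad\|r\|_W\le\varepsilon .
\]
The same $\rho$ can be used for all $q\in\mathcal Q(M,s)$.
\end{lemma}
Note that $\zeta$ is allowed to be real.
\begin{proof}
Put $J(g,w)=C_0\int_{\R^2}|\hat g(\eta)|\,\tP(w+\eta)^{-1}d\eta$, so that
$\|G_wg\|_W\le J(g,w)$. For $R\ge0$ let
\[
\omega_R(\rho)=\sup\{J(e^{x\cdot y}q,w):\ y\in\R^2,\ |y|\le R,\ w\in\C^2,\ |w|\ge\rho\}.
\]
For the last assertion, we also take the supremum over $q\in\mathcal Q(M,s)$.

We claim that $\omega_R(\rho)\to0$ as $\rho\to\infty$. The Fourier transforms of the
functions $e^{x\cdot y}q$ form a relatively compact subset of $L^{t'}(\R^2)$ for some
$t$ satisfying \eqref{Lt}. Indeed, if $P$ is not of Schr\"odinger type, these functions
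are relatively compact in $L^p$, and we take $t=p$ by the Hausdorff--Young
inequality. For Schr\"odinger type they are relatively compact in $H^{s/2}$, and we
take $t>2$ close to $2$ by H\"older's inequality. By Lemma \ref{level}, the functions
$\tP(w+\cdot)^{-1}$ are bounded in $L^t$ and tend to zero locally uniformly as
$|w|\to\infty$. So they tend to zero weakly in $L^t$, uniformly on compact subsets of
$L^{t'}$. The claim follows.

If $r\in W$ is represented by $\nu$, then
$\widehat{qr}(\eta)=\int\hat q(\eta-\eta')\,d\nu(\eta')$. Hence
$J(qr,w)\le\int J(q,w+\eta')\,d|\nu|(\eta')$. Since $|w+\eta'|\ge|\im w|$, we obtain
\begin{equation}\label{contr}
\|G_w(qr)\|_W\le\omega_0(|\im w|)\,\|r\|_W .
\end{equation}
Fix $R>0$ with $\omega_0(R)\le1/2$. Given $\zeta\in V(P)$, choose $y\in\R^2$ with
$|y|=R$ and $y\cdot\im\zeta\ge0$, and set $w=\zeta+iy$. Then
\begin{equation}\label{shift}
|\im w|\ge R,\qquad|w|\ge|\zeta| .
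\end{equation}
By \eqref{contr}, the equation $r_0+G_w(qr_0)=-G_w(e^{x\cdot y}q)$ has a solution
$r_0\in W$ with $\|r_0\|_W\le2\omega_R(|\zeta|)$. It satisfies
$(P(D+w)+q)r_0=-e^{x\cdot y}q$ in $B$. Therefore $u=e^{ix\cdot\zeta}+e^{ix\cdot w}r_0$
solves $(P(D)+q)u=0$ in $B$. Finally $r=e^{-x\cdot y}r_0$ satisfies
$\|r\|_W\le C_R\,\omega_R(|\zeta|)$, which is at most $\varepsilon$ when $|\zeta|$ is large.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
We first find the complex frequencies that are produced by a product of two
solutions from Lemma \ref{cgo}.

\begin{lemma}\label{freq}
Let $P_1,P_2$ be nondegenerate. There are a polynomial $Q\ne0$ and constants
$C,k\ge1$ with the following property. If $\rho\ge1$, $\Xi\in\C^2$ and
$\dist(\Xi,V(Q))\ge\rho$, then
\[
\Xi=\zeta^1+\zeta^2,\qquad\zeta^j\in V(P_j),\qquad\rho\le|\zeta^j|\le C\jb\Xi^k .
\]
\end{lemma}
\begin{proof}
Let $v\ne0$ be tangent to the curve $V(P_2)$ at a regular point. Suppose that $v$ were
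tangent to $V(P_1)$ at all its regular points. Then every irreducible component of
$V(P_1)$ would be a line with direction $v$, and $P_1$ would be degenerate. So the
addition map $V(P_1)\times V(P_2)\to\C^2$ is a local biholomorphism somewhere, and
$V(P_1)+V(P_2)$ has interior points.

Choose complex linear coordinates $\zeta=(\sigma,\tau)$ in which $\tau^{\deg P_j}$ has a
nonzero coefficient in $P_j$, for $j=1,2$. Let $\mathcal R(\sigma,\Xi)$ be the resultant
of $P_1(\zeta)$ and $P_2(\Xi-\zeta)$ with respect to $\tau$. The leading coefficients
are nonzero constants, so $\mathcal R(\sigma,\Xi)=0$ exactly when there is a common root
$\tau$. When $\sigma$ and the first coordinate of $\Xi$ are fixed, this happens for only
finitely many values of the second coordinate. Hence
\[
\mathcal R(\sigma,\Xi)=\sum_{j=0}^dc_j(\Xi)\sigma^j,\qquad c_d\not\equiv0 .
\]
We have $d\ge1$, since otherwise $V(P_1)+V(P_2)$ would be contained in $V(c_0)$.

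Put $Q=c_dP_1P_2$ and let $\dist(\Xi,V(Q))\ge\rho$. Fix a unit vector $\theta$ at which
the principal part of $c_d$ is not zero. The polynomial $z\mapsto c_d(\Xi+z\theta)$ has
a leading coefficient independent of $\Xi$ and no zero in $|z|<1$. So
$|c_d(\Xi)|\ge c>0$, and $\mathcal R(\cdot,\Xi)$ has a root with $|\sigma|\le C\jb\Xi^k$.
A corresponding common root $\tau$ satisfies $|\tau|\le C\jb\sigma$, because
$P_1(\sigma,\tau)=0$. We take $\zeta^1=(\sigma,\tau)$ and $\zeta^2=\Xi-\zeta^1$. Then
$|\zeta^1|=|\Xi-\zeta^2|\ge\dist(\Xi,V(P_2))\ge\rho$, and likewise $|\zeta^2|\ge\rho$.
\end{proof}

\subsection{Fourier--Laplace transform}
The frequencies near $V(Q)$ are reached by analyticity. It is essential that the
factor $2$ below does not depend on $\rho$.

\begin{lemma}\label{max}
Let $Q\ne0$ be a polynomial. There is $K\ge1$, depending only on $\deg Q$, with the
following property. Let $\rho>0$, let $a=(K\rho)^{-2}\log2$, and let $F$ be entire on
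$\C^2$. For every $\Xi_0\in\C^2$ there is $\Xi\in\C^2$ such that
\[
|\Xi-\Xi_0|\le K\rho,\qquad\dist(\Xi,V(Q))\ge\rho,\qquad
|F(\Xi_0)|\,e^{-a|\im\Xi_0|^2}\le2\,|F(\Xi)|\,e^{-a|\im\Xi|^2}.
\]
\end{lemma}
\begin{proof}
Let $K=1/c$, with $c$ as in Lemma \ref{circle}. We apply that lemma to
$Q(\Xi_0+K\rho\,\cdot)$ at the origin. After rescaling, it gives $\theta$ with
$|\theta|\le K\rho$ and $\dist(\Xi_0+z\theta,V(Q))\ge\rho$ for all $|z|=1$. The function
\[
H(z)=F(\Xi_0+z\theta)\exp(2iaz\,\theta\cdot\im\Xi_0)
\]
is entire, so $|H(0)|\le|H(z)|$ for some $z$ with $|z|=1$. Put $\Xi=\Xi_0+z\theta$.
Expanding $|\im\Xi|^2$, we get
\[
|F(\Xi)|e^{-a|\im\Xi|^2}=|H(z)|\,e^{-a|\im\Xi_0|^2}e^{-a|\im(z\theta)|^2}
\ge\tfrac12|F(\Xi_0)|\,e^{-a|\im\Xi_0|^2}.\qedhere
\]
\end{proof}

Let $P_1,P_2$ be nondegenerate and let $q_j$ be admissible for $P_j$. We take $Q$ and
$k$ from Lemma \ref{freq}. We then fix $\rho$ so that Lemma \ref{cgo} holds for both
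equations with $\varepsilon=1/9$, and we take $a$ from Lemma \ref{max}. For
$f\in L^1(\Omega)$ we set
\[
F(\Xi)=\int_\Omega f(x)e^{ix\cdot\Xi}\,dx,\qquad
\Phi(\Xi)=|F(\Xi)|\,e^{-a|\im\Xi|^2},\qquad N=\sup_{\C^2}\Phi .
\]
Since $\Omega$ is bounded, $|F(\Xi)|\le\|f\|_{L^1}e^{C|\im\Xi|}$. So $N$ is finite,
however small $a$ is.

\begin{lemma}\label{key}
Let $\kappa\ge0$. Suppose that
\[
\Big|\int_\Omega fu_1u_2\,dx\Big|\le\kappa\,\|u_1\|_{L^\infty(B)}\|u_2\|_{L^\infty(B)}
\]
whenever $u_j\in W$ and $(P_j(D)+q_j)u_j=0$ in $B$. Then
\begin{equation}\label{main}
\Phi(\Xi_0)\le\tfrac12N+\kappa\exp\big(C\jb{\Xi_0}^k\big)\qquad\text{for all }\Xi_0\in\C^2,
\end{equation}
where $C$ depends only on $P_1,P_2,B,\rho$. In particular, if $\kappa=0$ then $f=0$.
\end{lemma}
\begin{proof}
Let $\dist(\Xi,V(Q))\ge\rho$. Write $\Xi=\zeta^1+\zeta^2$ as in Lemma \ref{freq}, and let
$u_j=e^{ix\cdot\zeta^j}(1+r_j)$ be given by Lemma \ref{cgo}. We have
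$\|r_1+r_2+r_1r_2\|_W\le19/81<1/4$. So there is a measure $\nu$ with
$|\nu|(\R^2)\le1/4$ such that
\[
\int_\Omega fu_1u_2\,dx=F(\Xi)+\int_{\R^2}F(\Xi+\eta)\,d\nu(\eta).
\]
The points $\Xi+\eta$ have the same imaginary part as $\Xi$. Moreover
$\|u_j\|_{L^\infty(B)}\le2e^{C|\zeta^j|}$. Multiplying by $e^{-a|\im\Xi|^2}$, we obtain
\[
\Phi(\Xi)\le\tfrac14N+\kappa\exp\big(C\jb\Xi^k\big).
\]
Now Lemma \ref{max} gives \eqref{main}. If $\kappa=0$, then $N\le N/2$, so $F=0$ and $f=0$.
\end{proof}

The case $\kappa=0$ says that products of solutions are complete for any two
nondegenerate operators. From now on we take $P_1=P$, $P_2=\check P$ and
$f=q_1-q_2$. If $\mathcal C_{q_1}=\mathcal C_{q_2}$, Lemma \ref{green} shows that the
hypothesis of Lemma \ref{key} holds with $\kappa=0$. Hence $q_1=q_2$, which is the
first assertion of Theorem \ref{T1}.

\subsection{Stability estimate}
Let $q_1,q_2\in\mathcal Q(M,s)$ and $\delta=\delta(q_1,q_2)$. The numbers $\rho$ and $a$
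now depend only on $P,\Omega,M,s$. For $u_1$ and $v$ as in Lemma \ref{green}, that lemma
and the definition of $\delta$ give
\[
\Big|\int_\Omega fu_1v\,dx\Big|\le(1+M)\,\delta\,\|u_1\|_{L^2(\Omega)}\|v\|_{L^2(\Omega)} .
\]
So \eqref{main} holds with $\kappa=(1+M)|\Omega|\delta$.

For large frequencies we use the a priori bound. Write $\Xi=\xi+i\eta$ and
$g=fe^{-x\cdot\eta}$. If $|\xi|\ge1$, put $h=\pi\xi/|\xi|^2$. Since
$\|f-f(\cdot+h)\|_{L^2}\le CM|h|^s$, we have
\[
2|F(\Xi)|\le\|g-g(\cdot+h)\|_{L^1}\le Ce^{C|\eta|}|\xi|^{-s}.
\]
If $|\xi|\le1$, we use $|F(\Xi)|\le Ce^{C|\eta|}$. The Gaussian weight absorbs the growth
in $\eta$, and so $\Phi(\Xi)\le C\jb\Xi^{-s}$ on $\C^2$. We use this bound for
$\jb\Xi>R$ and \eqref{main} for $\jb\Xi\le R$. This yields
\[
N\le C\big(\delta e^{C_1R^k}+R^{-s}\big),\qquad R\ge1 .
\]
For small $\delta$ we choose $R^k=|\log\delta|/(2C_1)$ and get
$N\le C|\log\delta|^{-s/k}$.

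Finally $|\hat f|\le N$ on $\R^2$. By Plancherel's theorem,
$\|f\|_{L^2}^2\le C(R^2N^2+R^{-2s})$ for all $R>0$, and hence
$\|f\|_{L^2}\le CN^{s/(1+s)}$. This proves \eqref{stab} for small $\delta$, with
$\mu=s^2/(k(1+s))$. For the other $\delta\in(0,1)$ it follows from
$\|f\|_{L^2}\le2M$. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{S4}
We reduce the equation to a family of ordinary differential equations, and we deform
the potential without changing their transfer matrices. After a real affine change
of variables and division by a constant, we may assume that $0\in\Omega$ and
$P(D)=h(X)$. Here $h$ is monic of degree $m$, and $X=\p_{\bar z}$ or $X=\p_{x_1}$. For
$U=(u,Xu,\dots,X^{m-1}u)^T$, equation \eqref{eq} is equivalent to
\begin{equation}\label{sys}
XU=(H_0-qE)U,
\end{equation}
where $H_0$ is the companion matrix of $h$, and $E$ has the entry $1$ in its lower
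left corner and zeros elsewhere.

\begin{lemma}\label{transfer}
There are a closed annulus or rectangle $\mathcal A\subset\Omega$, distinct smooth
potentials $q_1,q_2$ supported in its interior, and smooth invertible matrix
functions $\Psi_1,\Psi_2$ on $\mathcal A$, such that $X\Psi_j=(H_0-q_jE)\Psi_j$ and
$\Psi_1=\Psi_2$ near $\p\mathcal A$.
\end{lemma}
\begin{proof}
Choose $0<t_0<t_1<1$ with $[-\sqrt{t_1},\sqrt{t_1}]^2\subset\Omega$. Let $n=m^2+1$, and
take nonzero functions $\varphi_1,\dots,\varphi_n\in C_c^\infty(t_0,t_1)$ with disjoint
supports. For $c\in\C^n$ put $\varphi_c=\sum c_j\varphi_j$. For $z\in\C\setminus\{0\}$,
let $\Psi(t;z,c)$ be the matrix solution of
\[
z\,\p_t\Psi=(H_0-\varphi_c(t)E)\Psi,\qquad\Psi(t_0;z,c)=I .
\]
It is invertible and holomorphic in $(z,c)$. Set $\mathcal M(z,c)=\Psi(t_1;z,c)$.

Suppose that $X=\p_{\bar z}$. The holomorphic functions on
$(\C\setminus\{0\})\times\C^n$ form an integral domain. Since $n>m^2$, the matrices
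$\p_{c_j}\mathcal M$ are linearly dependent over it. So there is a holomorphic
$Y=(Y_1,\dots,Y_n)\not\equiv0$ with $\sum Y_j\p_{c_j}\mathcal M=0$. Choose $c^0$ with
$Y(\cdot,c^0)\not\equiv0$. Let $c(z)$ be the value, at a small time $\varepsilon>0$, of
the solution of $\dot c=Y(z,c)$ which starts at $c^0$. Then $c(z)$ is holomorphic near
$\mathcal A=\{t_0\le|z|^2\le t_1\}$, it is not identically equal to $c^0$, and
$\mathcal M(z,c(z))=\mathcal M(z,c^0)$. On $\mathcal A$ we define
\[
q_1=\varphi_{c^0}(|z|^2),\quad q_2=\varphi_{c(z)}(|z|^2),\quad
\Psi_1=\Psi(|z|^2;z,c^0),\quad\Psi_2=\Psi(|z|^2;z,c(z)).
\]
The equations for $\Psi_j$ hold because $\p_{\bar z}|z|^2=z$. The potentials differ,
because some component of $c(z)-c^0$ has only isolated zeros. The matrices
$\Psi(t;z,c^0)$ and $\Psi(t;z,c(z))$ agree at $t_0$ and $t_1$, and they solve the same
equation near these points. So $\Psi_1=\Psi_2$ near $\p\mathcal A$.

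Suppose now that $X=\p_{x_1}$. The same argument, applied to $\mathcal M(1,\cdot)$,
gives a smooth curve $c(\varepsilon)$ with $c'(0)\ne0$ on which $\mathcal M(1,\cdot)$ is
constant. Take real functions $\psi,\beta\in C_c^\infty(-t_1,t_1)$, with $\beta\ne0$
small and $\psi=1$ on $\supp\beta$. Put $c^1(x_2)=\psi(x_2)c(0)$ and
$c^2(x_2)=\psi(x_2)c(\beta(x_2))$, so that $\mathcal M(1,c^1)=\mathcal M(1,c^2)$. Then
$q_j=\varphi_{c^j(x_2)}(x_1)$ and $\Psi_j=\Psi(x_1;1,c^j(x_2))$ have the required
properties on $\mathcal A=[t_0,t_1]\times[-t_1,t_1]$.
\end{proof}

Let $u_1\in\mathcal S_{q_1}$, and let $U_1$ be the corresponding distributional solution
of \eqref{sys}. In the interior of $\mathcal A$ we have $U_1=\Psi_1b$ with $Xb=0$. Define
$U_2=\Psi_2b$ there, and $U_2=U_1$ near $\p\mathcal A$ and outside $\mathcal A$. By Lemma
\ref{transfer} these definitions are compatible, and $U_2$ solves \eqref{sys} with
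$q=q_2$. So its first component $u_2$ solves $(P(D)+q_2)u_2=0$.

We check that $u_2\in L^{p'}(\Omega)$. If $X=\p_{\bar z}$, this is clear since $b$ is
holomorphic. If $X=\p_{x_1}$, then $b$ depends only on $x_2$. For $x_1$ close to $t_0$
we have $u_1=\sum_ie_i(x_1)b_i(x_2)$, where $e_1,\dots,e_m$ is a basis of solutions of
$h(d/dx_1)e=0$. Integrating in $x_1$ against test functions dual to the $e_i$, we find
$b\in L^{p'}(-t_1,t_1)$.

Thus $u_2\in\mathcal S_{q_2}$. Since $u_2-u_1$ has compact support in $\Omega$, we have
$\gamma u_2=\gamma u_1$. Hence $\mathcal C_{q_1}\subset\mathcal C_{q_2}$, and the reverse
inclusion follows by symmetry. Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}\label{S5}
We follow the plan of Section \ref{S3}, using several decompositions of each frequency
to separate the coefficients. We extend the $a_{j,\alpha}$ to functions in
$C_c^\infty(B)$. We use the norms $\|g\|_k=\int\jb\eta^k|\hat g(\eta)|\,d\eta$, which
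control the $C^k$ norms and satisfy $\|g_1g_2\|_k\le\|g_1\|_k\|g_2\|_k$.

\begin{lemma}\label{cgo2}
Let $P$ be as in Theorem \ref{T3}, and let $A(x,D)$ have order at most $m-2$ and
coefficients in $C_c^\infty(B)$. For each $\zeta\in V(P)$ with $|\zeta|\ge1$, the equation
$(P(D)+A)u=0$ in $B$ has a solution $u=e^{ix\cdot\zeta}(1+r)$ with
$\|r\|_{2m}\le C/|\zeta|$.
\end{lemma}
\begin{proof}
The gradient of $P_m$ vanishes only at the origin of $\C^2$, so
$\tP(w)\ge c\jb w^{m-1}$ on $\C^2$. Take $w=\zeta+iy$ as in \eqref{shift}. Consider the
Banach space of functions $g$ supported in $\overline B$ with $\|g\|_{3m}<\infty$. By
Lemma \ref{inverse}, the operator $A(x,D+w)G_w$ acts on this space with norm at most
$C\sup_{\eta\in\R^2}\jb{w+\eta}^{-1}\le C/R$. We fix $R$ so that this is at most $1/2$.
Then
\[
g+A(x,D+w)G_wg=-e^{x\cdot y}A(x,\zeta)
\]
has a solution with $\|g\|_{3m}\le C|\zeta|^{m-2}$, and
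$u=e^{ix\cdot\zeta}+e^{ix\cdot w}G_wg$ solves the equation in $B$. Since
$\jb w\le\jb\eta\jb{w+\eta}$, we have
$\|G_wg\|_{2m}\le C\jb w^{1-m}\|g\|_{3m}\le C/|\zeta|$. We take
$r=\chi e^{-x\cdot y}G_wg$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ on $B$.
\end{proof}

\begin{lemma}\label{interp}
There are $C>0$ and $\rho_0\ge2$ with the following property. Let $\rho\ge\rho_0$ and
$\dist(\Xi,V(P_m))\ge\rho$, and let $T(\zeta)=\sum_{|\alpha|\le m-2}T_\alpha\zeta^\alpha$ be a
polynomial. Then $\Xi=\zeta+\zeta'$ for some $\zeta\in V(P)$ and $\zeta'\in V(\check P)$ with
\[
\rho/2\le|\zeta|,|\zeta'|\le C|\Xi|,\qquad
\max_\alpha|T_\alpha|\,|\Xi|^{|\alpha|}\le C\,|T(\zeta)| .
\]
\end{lemma}
\begin{proof}
Let $L_j=\ker\ell_j$, so that $V(P_m)=\bigcup L_j$. For $j\ne k$ let $b_{jk}(\Xi)$ be
the intersection point of $L_j$ and $\Xi+L_k$. It depends linearly on $\Xi$. A point
$\Xi\ne0$ lies on at most one of the lines $L_j$. If $\Xi\notin L_j$, the $m-1$ points
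$b_{jk}(\Xi)$, $k\ne j$, are distinct. So a polynomial of degree at most $m-2$ which
vanishes at all the $b_{jk}(\Xi)$ vanishes on $m-1$ lines, and is zero. By compactness
of $\{|\Xi|=1\}$ and scaling, we deduce that
\begin{equation}\label{unis}
\|T\|:=\max_\alpha|T_\alpha|\,|\Xi|^{|\alpha|}\le C\,|T(b)|
\end{equation}
for some $b=b_{jk}(\Xi)$. Put $b'=b-\Xi\in L_k$. We have $|b|\ge\dist(\Xi,L_k)\ge\rho$ and
$|b'|\ge\dist(\Xi,L_j)\ge\rho$. Also $|b|,|b'|\le C|\Xi|$.

We now solve $P(b+w)=P(b'+w)=0$ for a bounded $w$. The first equation can be written as
\[
\ell_j(w)=g(w),\qquad g(w)=-\frac{(P-P_m)(b+w)}{\prod_{i\ne j}\ell_i(b+w)} .
\]
For $i\ne j$, $|\ell_i(b)|$ is comparable to $|b|$. So there are $c,C_1>0$, depending
only on $P$, such that $g$ is continuous and $|g|\le C_1$ on $\{|w|\le c\rho\}$. In the
same way, the second equation reads $\ell_k(w)=g'(w)$ with $|g'|\le C_1$ there. If
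$\rho_0$ is large, this ball contains the bidisc $\{|\ell_j(w)|,|\ell_k(w)|\le C_1\}$.
Brouwer's theorem gives a solution $w$ in the bidisc, so $|w|\le C$.

Set $\zeta=b+w$ and $\zeta'=-b'-w$. Since $|\Xi|\ge\rho$, we have
$|T(\zeta)-T(b)|\le C\|T\|/\rho$. For large $\rho_0$, the conclusion follows from
\eqref{unis}.
\end{proof}

We can now prove the theorem. All constants below are independent of $\rho$. Put
\[
F_\alpha(\Xi)=\int_\Omega(a_{1,\alpha}-a_{2,\alpha})\,e^{ix\cdot\Xi}\,dx .
\]
For $\rho\ge\rho_0$, let $K$ and $a$ be given by Lemma \ref{max} with $Q=P_m$. With
$\lambda(\Xi)=\rho+|\Xi|$, we define
\[
\Phi_\alpha(\Xi)=\lambda(\Xi)^{|\alpha|-m+2}\,e^{-a|\im\Xi|^2}|F_\alpha(\Xi)|,\qquad
N=\max_{|\alpha|\le m-2}\ \sup_{\C^2}\Phi_\alpha<\infty .
\]

Let $\dist(\Xi,V(P_m))\ge\rho$, and apply Lemma \ref{interp} with
$T_\alpha=F_\alpha(\Xi)$. Lemma \ref{cgo2} gives a solution $u_1=e^{ix\cdot\zeta}(1+r)$ for
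$P(D)+A_1$. It also gives a solution $v=e^{ix\cdot\zeta'}(1+r')$ for the transpose of
$P(D)+A_2$, which is an operator of the same kind. Both belong to $H^m(\Omega)$. By
assumption there is a solution $u_2$ of $(P(D)+A_2)u_2=0$ with
$u_2-u_1\in H_0^m(\Omega)$. Integration by parts gives
\begin{equation}\label{id}
\int_\Omega v\,(A_1-A_2)u_1\,dx=\int_\Omega v\,(P(D)+A_2)(u_2-u_1)\,dx=0 .
\end{equation}
We have $v\,D^\alpha u_1=e^{ix\cdot\Xi}(\zeta^\alpha+s_\alpha)$, where
\[
s_\alpha=\zeta^\alpha r'+(1+r')(D+\zeta)^\alpha r,\qquad
\|s_\alpha\|_m\le C|\Xi|^{|\alpha|}/\rho .
\]
So \eqref{id} becomes
\[
T(\zeta)=-(2\pi)^{-2}\sum_\alpha\int_{\R^2}F_\alpha(\Xi+\eta)\,\hat s_\alpha(\eta)\,d\eta .
\]
Since $\lambda(\Xi+\eta)\le\lambda(\Xi)\jb\eta$, it follows that
$|T(\zeta)|\le C\rho^{-1}N\lambda(\Xi)^{m-2}e^{a|\im\Xi|^2}$. As $\lambda(\Xi)\le2|\Xi|$,
Lemma \ref{interp} now gives
\begin{equation}\label{good}
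\Phi_\alpha(\Xi)\le CN/\rho\qquad\text{if }\dist(\Xi,V(P_m))\ge\rho,\quad|\alpha|\le m-2 .
\end{equation}

Finally, let $\Xi_0\in\C^2$ be arbitrary, and let $\Xi$ be the point given by Lemma
\ref{max} for $F_\alpha$. Then $\lambda(\Xi)\le(1+K)\lambda(\Xi_0)$, and therefore
$\Phi_\alpha(\Xi_0)\le2(1+K)^{m-2}\Phi_\alpha(\Xi)$. Together with \eqref{good}, this
yields $N\le CN/\rho$. Choosing $\rho>C$, we obtain $N=0$. Hence all the $F_\alpha$
vanish and $A_1=A_2$. Theorem \ref{T3} is proved.

\end{document}
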